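\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rr}{\tilde r}
\newcommand{\s}{\tilde s}
\newcommand{\Kg}{K^{\mathrm{geo}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Geom}{Geom}
\DeclareMathOperator{\diag}{diag}

\title[Stationary half-space geometric LPP: a short proof]
{A short proof of the limit theorems for stationary half-space geometric
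last passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Occelli and Zeng recently found the limit law of the diagonal passage time in
stationary half-space geometric last passage percolation, with one Fredholm
Pfaffian formula for each of the high-density, maximal-current and low-density
phases. We give a short proof of the three theorems together. A choice of nested
contours turns the finite-size kernel into a trigonometric copy of its limit,
with no singularity in the boundary parameters. One dominated convergence
argument then replaces the singular limits and the asymptotics of residues in
the original proof.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Last passage percolation (LPP) with geometric weights is one of the few models
in the Kardar--Parisi--Zhang class whose fluctuations can be computed exactly.
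In a half-space, the point-to-point problem on the diagonal was solved by Baik
and Rains \cite{BaikRains}. Joint distributions of passage times are accessible
through the Pfaffian Schur process \cite{BorodinRains,BBCS,BBNV}.

Stationary initial conditions are harder, because they lie outside the
parameter range of that process. Betea, Ferrari and Occelli \cite{BFO} treated
the exponential model with product initial data by a shift argument and
analytic continuation. Zeng \cite{Zeng} and Zeng and Zhang \cite{ZengZhang}
extended the method to two-parameter initial data, at the price of a random
additive shift at the origin. Occelli and Zeng \cite{OZ} removed this shift and
obtained the limit law on the diagonal in all three phases. Their limit theorems
are the subject of this paper.

\smallskip
\noindent\textbf{Half-space LPP.}
The model lives on $\mathbb H=\{(i,j)\in\Z^2:1\le j\le i\}$, and passage times
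are maximal weights of up-right paths in $\mathbb H$. It has a bulk parameter
$a=\sqrt q\in(0,1)$ and a diagonal parameter $r$. The first row carries the
initial condition. We write $\Geom(p)$ for the law with mass $(1-p)p^k$ at
$k=0,1,2,\dots$.

\smallskip
\noindent\textbf{Half-space stationary model.}
The following initial conditions were introduced, and shown to be stationary, by
Barraquand and Corwin \cite{BC}. Das, Sorensen and Yang \cite{DSY} classified
the extremal stationary measures.

\begin{defi}\label{def:I}
Let $s\in(a,1]$ and $0<r<1/s$. Take independent random walks $R_1$ and $R_2$,
started at $0$, with $\Geom(a/s)$ and $\Geom(as)$ steps respectively, and an
independent $W\sim\Geom(rs)$. Put $\mathcal I_{r,s}(0)=0$ and, for $x\ge1$,
\[
\mathcal I_{r,s}(x)=\max\Big\{R_2(x),\ \max_{1\le k\le x}
\big(R_1(k)+R_2(x)-R_2(k-1)\big)-W\Big\}.
\]
\end{defi}

The case $s<1$ is the high-density phase and $s=1$ is the maximal-current phase.
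In the low-density phase the initial condition is a random walk with
$\Geom(a/r)$ steps. The process $\mathcal I_{r,r}$ is also such a walk
\cite{BC}; we use this fact only in Corollary~\ref{cor:boundary}.

\smallskip
\noindent\textbf{Goals and methods.}
The proof in \cite{OZ}, which was inspired by \cite{EFL}, starts by reversing
the lattice. This expresses the stationary passage time through two passage
times of a model with three nearly critical parameters $r$, $s$ and $t=1/s$. We
keep that step, and we quote the same Pfaffian formula for the reversed model.

Occelli and Zeng next split the kernel into the contributions of pairs of poles.
These contributions are singular when $st=1$, $s=1$, $r=s$ or $rs=1$. Most of
their argument deals with the consequences. It needs a limit $t\to1/s$ by
l'H\^opital's rule, and expansions of the resulting $N$-dependent residues. The
other two phases and the phase boundaries each need a further analysis.

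None of these singularities belongs to the kernel itself, and we choose contours
on which they never appear. A contour that has to surround the parameters is
replaced by a circle just inside the unit circle, together with a loop of size
$N^{-1/3}$ around the point $1$. In the $22$ entry both variables receive such a
loop, \emph{one nested inside the other}. The only residue created in that entry
integrates to zero. The kernel then has the same form as its limit, with linear
factors replaced by hyperbolic sines, and a single estimate covers all values of
the three parameters.

The other tools are known. The residue at $zw=1$ and the skew-symmetric
extension of the $22$ entry are used in \cite{BFO,DY,OZ}. Estimates on circles
about the origin are classical for geometric LPP, see \cite{Johansson}. The
conjugation and Hadamard bound in Lemma~\ref{lem:bound} are as in
\cite{BBCS,OZ}. The only outside result needed for the limit theorems is
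Proposition~\ref{prop:schur}.

\subsection{Main results}\mbox{}

\smallskip
\noindent\textbf{One kernel for all phases.}
We prove the three limit theorems of \cite{OZ} with one three-parameter kernel.
The line $r=s$, which is excluded from their high-density theorem, needs no
special treatment.

\smallskip
\noindent\textbf{Matching of formulas.}
We check that this kernel agrees entry by entry with the three kernels of
\cite{OZ}. The agreement of the limit laws on the phase boundaries follows in a
few lines. We do not revisit the comparison with the log-gamma polymer made in
\cite{OZ}.

\subsection{Organization of the paper}
Section~\ref{sec:main} states the theorems. Section~\ref{sec:finite} reverses
the lattice and moves the contours. Section~\ref{sec:asymp} takes the limit and
completes the proofs. Section~\ref{sec:match} translates the kernel into the
notation of \cite{OZ}.

\section{Main results}\label{sec:main}

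Let $r\in(0,1/a)$. For $2\le j\le i$ take independent weights with
$\omega_{i,j}\sim\Geom(q)$ if $i>j$ and $\omega_{i,i}\sim\Geom(ar)$. Given an
independent initial condition $\G(\cdot,1)$ with $\G(1,1)=0$, define
\begin{equation}\label{eq:rec}
\begin{aligned}
\G(i,j)&=\omega_{i,j}+\max\{\G(i-1,j),\G(i,j-1)\},&& i>j\ge2,\\
\G(i,i)&=\omega_{i,i}+\G(i,i-1),&& i\ge2.
\end{aligned}
\end{equation}
The centering and the scale are given by
\[
\mu=\frac{2a}{1-a},\qquad
\rho=\rho_N=\Big(\frac{a(1+a)}{(1-a)^3}\,N\Big)^{1/3}.
\]
In \cite{OZ} the scale $\rho$ is written $(c_0N/2)^{1/3}$.

\begin{thm}[High-density and maximal-current phases]\label{thm:HD}
Fix $\s\le0$ and $\rr<-\s$. Let $r=1+\rr/\rho$ and $s=1+\s/\rho$, and let
$\G(1+\cdot,1)=\mathcal I_{r,s}$. For every $\kappa\in\Z$ and $d\in\R$,
\begin{equation}\label{eq:HD}
\lim_{N\to\infty}\Pb\Big(\frac{\G(N+\kappa,N+\kappa)-\mu N}{\rho}\le d\Big)
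=-(\rr+\s)\int_0^\infty\mathcal F_{(\rr,\s,-\s)}(d,d+y)\,e^{(\rr+\s)y}\,dy .
\end{equation}
\end{thm}

\begin{thm}[Low-density phase]\label{thm:LD}
Fix $\rr\in\R$. Let $r=1+\rr/\rho$, and let $\G(1+\cdot,1)$ be a random walk
with $\Geom(a/r)$ steps. For every $\kappa\in\Z$ and $d\in\R$,
\begin{equation}\label{eq:LD}
\lim_{N\to\infty}\Pb\Big(\frac{\G(N+\kappa,N+\kappa)-\mu N}{\rho}\le d\Big)
=\mathcal F_{(\rr,-\rr,0)}(d,\infty).
\end{equation}
\end{thm}

It remains to define $\mathcal F_\alpha$, for
$\alpha=(\alpha_0,\alpha_1,\alpha_2)$. Choose $b>0$ so that $\alpha$ lies in
\[
\mathbb D_b=\{\alpha\in\C^3:\ |\alpha_i|<b/2\text{ for }i=0,1,2\}.
\]
Let $U$ and $V$ be the upward lines $\Re\zeta=6b$ and $\Re\zeta=-3b$. For
$j=1,2$ let $C_j$ be the counterclockwise circle $|\zeta|=jb$, and put
$V_j=V\cup C_j$; see Figure~\ref{fig:contours}. \emph{Throughout the paper every
contour integral carries a factor $1/(2\pi\I)$, which we do not write.}

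\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\draw[gray] (-4.5,0)--(7.5,0);
\draw[->] (-3,-2.5)--(-3,2.5) node[above]{$V$};
\draw[->] (6,-2.5)--(6,2.5) node[above]{$U$};
\draw (0,0) circle (1);
\draw (0,0) circle (2);
\node at (1.05,1.05){\footnotesize $C_1$};
\node at (1.85,1.85){\footnotesize $C_2$};
\foreach \x in {-0.35,0.1,0.35} \fill (\x,0) circle (2pt);
\end{tikzpicture}
\caption{The contours. The dots are $\alpha_0,\alpha_1,\alpha_2$.}
\label{fig:contours}
\end{figure}

For $n\in\{1,2\}$ and $X\in\R$ set
\[
P_n(\zeta)=\prod_{i=0}^n(\zeta-\alpha_i),\qquad
\phi_n(X,\zeta)=P_n(\zeta)\,e^{\zeta^3/3-X\zeta}.
\]
The $2\times2$ kernel $K=K_\alpha$ has the following entries at $(n,X;n',Y)$:
\begin{equation}\label{eq:K}
\begin{aligned}
K_{11}&=\int_U d\zeta\int_U d\omega\ \phi_n(X,\zeta)\,\phi_{n'}(Y,\omega)\,
\frac{\zeta-\omega}{(2\zeta)(2\omega)(\zeta+\omega)},\\
K_{12}&=\int_U d\zeta\int_{V_1} d\omega\
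\frac{\phi_n(X,\zeta)}{\phi_{n'}(Y,\omega)}\,
\frac{\zeta+\omega}{(2\zeta)(\zeta-\omega)}
-\Id_{\{n<n',\,X\le Y\}}\,e^{\alpha_2(Y-X)},\\
K_{22}&=\int_{V_2} d\zeta\int_{V_1} d\omega\
\frac{1}{\phi_n(X,\zeta)\,\phi_{n'}(Y,\omega)}\,
\frac{\zeta-\omega}{\zeta+\omega}\qquad\text{for }X\le Y.
\end{aligned}
\end{equation}
The entry $K_{21}$, and $K_{22}$ for $X>Y$, are given by skew-symmetry:
$K_{ij}(n,X;n',Y)=-K_{ji}(n',Y;n,X)$. By Cauchy's theorem the kernel does not
depend on $b$. For $d_1\in\R$ and $d_2\in\R\cup\{\infty\}$, let
$T=(\{1\}\times(d_1,\infty))\cup(\{2\}\times(d_2,\infty))$ and
\begin{equation}\label{eq:F}
\mathcal F_\alpha(d_1,d_2)=\Pf(J-K_\alpha)_{L^2(T)}
=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{T^m}
\Pf\big[K_\alpha(\mathbf x_i;\mathbf x_j)\big]_{i,j=1}^m\,
d\mathbf x_1\cdots d\mathbf x_m .
\end{equation}
A Pfaffian is always computed from the entries above the diagonal. When
$d_2=\infty$ only the block $n=n'=1$ occurs, and it does not involve $\alpha_2$.

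Proposition~\ref{prop:match} identifies $K_\alpha$ with the kernels of
\cite[Section 2]{OZ}. Thus Theorem~\ref{thm:HD} with $\kappa=2$ contains their
high-density theorem ($\s<0$, $\rr\ne\s$) and their maximal-current theorem
($\s=0$). Theorem~\ref{thm:LD} with $\kappa=0$ contains their low-density
theorem ($\rr\le0$).

\section{Diagonal distribution of the stationary LPP}\label{sec:finite}

\subsection{From the stationary model to an inhomogeneous model}
Fix $N\ge1$ and $r,s,t\in(0,1/a)$. On the trapezoid
$\{(i,j):1\le j\le N,\ j\le i\le N+2\}$ place independent geometric weights.
Their parameter is $ar$ on the diagonal, $as$ in column $N+1$, $at$ in column
$N+2$, and $q$ elsewhere. For $n=1,2$ let $L_n$ be the largest weight of an
up-right path in the trapezoid from $(1,1)$ to $(N+n,N)$. Put
\[
F_N(k_1,k_2)=\Pb(L_1\le k_1,\ L_2\le k_2),\qquad
k_1\in\Z_{\ge0},\quad k_2\in\Z_{\ge0}\cup\{\infty\}.
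\]
No weight has parameter $st$, so $t=1/s$ is an ordinary value for this model.
The next lemma is the reversal used in \cite{OZ}.

\begin{lem}\label{lem:flip}
\textup{(a)} If $\G(1+\cdot,1)=\mathcal I_{r,s}$ and $t=1/s$, then
$\G(N+1,N+1)$ has the law of $\max(L_1,L_2-W)$, where $W\sim\Geom(rs)$ is
independent of $(L_1,L_2)$.

\textup{(b)} If $\G(1+\cdot,1)$ is a random walk $R_2$ with $\Geom(as)$ steps,
then $\G(N+1,N+1)$ has the law of $L_1$.
\end{lem}

\begin{proof}
Let $\ell_x$ be the largest $\omega$-weight of an up-right path in $\mathbb H$
from $(x+1,2)$ to $(N+1,N+1)$. Unfolding \eqref{eq:rec} gives
\[
\G(N+1,N+1)=\max_{1\le x\le N}\big(\G(x+1,1)+\ell_x\big).
\]
Move each $\omega_{i,j}$ with $2\le j\le i\le N+1$ to the site $(N+2-j,N+2-i)$.
Put the $x$-th step of $R_2$ at $(N+1,N+1-x)$ and, in case (a), the $x$-th step
of $R_1$ at $(N+2,N+1-x)$. This produces the weights of the trapezoid, and
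$\ell_x$ becomes the passage time from $(1,1)$ to $(N,N+1-x)$. Sorting paths by
the heights at which they enter the last two columns, we get
\[
L_1=\max_{1\le x\le N}\big(\ell_x+R_2(x)\big),\qquad
L_2=\max_{1\le k\le x\le N}\big(\ell_x+R_2(x)-R_2(k-1)+R_1(k)\big).
\]
The first identity gives (b). The two together with Definition~\ref{def:I} give
(a).
\end{proof}

\subsection{Distribution as a Fredholm Pfaffian}
Write $(r_0,r_1,r_2)=(r,s,t)$ and
\[
H(z)=\Big(\frac{1-a/z}{1-az}\Big)^N,\qquad
f_n(x,z)=z^{-x}H(z)\prod_{i=0}^n\Big(1-\frac{r_i}{z}\Big).
\]
We quote the Pfaffian Schur formula of Borodin and Rains \cite{BorodinRains}, in
the form given in \cite[Theorem 2.2, Remark 2.4 and Theorem 2.7]{BBNV}; see also
\cite[Section 4]{BBCS}.

\begin{prop}[\cite{BorodinRains,BBNV}]\label{prop:schur}
Let $r,s,t\in(0,1)$. Then $F_N(k_1,k_2)$ is the Fredholm Pfaffian
$\Pf(J-\Kg)$ on $\ell^2(\{(n,x)\in\{1,2\}\times\Z:x\ge k_n\})$. The kernel $\Kg$
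is skew-symmetric, and its entries at $(n,x;n',y)$ are
\begin{align*}
\Kg_{11}&=\oint\frac{dz}{z^2-1}\oint\frac{dw}{w^2-1}\
f_n(x,z)\,f_{n'}(y,w)\,\frac{z-w}{zw-1},\\
\Kg_{12}&=\oint\frac{dz}{z^2-1}\oint\frac{dw}{w}\
\frac{f_n(x,z)}{f_{n'}(y,w)}\,\frac{zw-1}{z-w},\\
\Kg_{22}&=\oint\frac{dz}{z}\oint\frac{dw}{w}\
\frac{1}{f_n(x,z)\,f_{n'}(y,w)}\,\frac{z-w}{zw-1}.
\end{align*}
The contours are counterclockwise circles about $0$ with radii in $(1,1/a)$. In
$\Kg_{12}$ one takes $|w|<|z|$ if $n\ge n'$, and $|w|>|z|$ if $n<n'$.
\end{prop}

To read this from \cite{BBNV}, take $N$ copies of $a$ as the ascending
specialization, $t$ and $s$ as the two descending ones, and $r$ as the boundary
parameter. Their label and position are $3-n$ and $x+\frac12$. They use radii
close to $1$, which is equivalent: for $1<|z|,|w|<1/a$ the only singularity of
the integrands is $z=w$.

Now fix $b>0$. From here on $N$ is large in terms of $a$ and $b$; in particular
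$6b<\rho\min\{1,\log(1/a)\}$. We use the variables
\[
r_i=e^{\alpha_i/\rho},\qquad x=\mu N+\rho X,\qquad y=\mu N+\rho Y,
\]
and the notation
\[
[\xi]=2\rho\sinh\frac{\xi}{2\rho},\qquad
\phi^N_n(X,\zeta)=\rho^{n+1}f_n\big(x,e^{\zeta/\rho}\big).
\]
For $\alpha\in\mathbb D_b$, define $K^N_\alpha$ by \eqref{eq:K} with three
changes:
\begin{itemize}
\item $\phi_n$ is replaced by $\phi_n^N$;
\item each of the factors $\xi=\zeta+\omega,\ \zeta-\omega,\ 2\zeta,\ 2\omega$ is
replaced by $[\xi]$;
\item the lines $U$ and $V$ are cut down to $|\Im\zeta|\le\pi\rho$.
\end{itemize}
The following identity is the main step.

\begin{lem}\label{lem:contours}
Let $\alpha\in(-b/2,0)^3$ and $M_n=\diag(\rho^{-n-1/2},\rho^{n+1/2})$. Then
\[
\Kg(n,x;n',y)=\rho^{-1}M_n\,K_\alpha^N(n,X;n',Y)\,M_{n'} .
\]
\end{lem}

\begin{proof}
A hat denotes the image of a contour under $\zeta\mapsto e^{\zeta/\rho}$. So
$\hat U$ and $\hat V$ are circles about $0$, with radii $e^{6b/\rho}<1/a$ and
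$e^{-3b/\rho}>a$. The loops $\hat C_1$ and $\hat C_2$ lie between these circles
and surround all the points $r_i^{\pm1}$. The loop $\hat C_1$ is invariant under
$w\mapsto1/w$ and lies inside $\hat C_2$. The poles of $1/f_n$ in $|z|>a$ are
among the $r_i$, so they are not crossed when a circle of radius greater than
$1$ is replaced by $\hat V_j=\hat V\cup\hat C_j$.

In all three entries put $z$ on $\hat U$. In $\Kg_{11}$ put $w$ there as well.

In $\Kg_{12}$ replace the $w$-circle by $\hat V_1$. The pole $w=z$ is crossed
only when $n=1$ and $n'=2$. It contributes
\[
-\oint_{\hat U}\frac{f_1(x,z)}{f_2(y,z)}\frac{dz}{z}
=-\oint_{\hat U}\frac{z^{y-x}}{z-t}\,dz
=-\Id_{\{x\le y\}}t^{y-x}=-\Id_{\{X\le Y\}}e^{\alpha_2(Y-X)}.
\]

In $\Kg_{22}$ we may assume $x\le y$, by skew-symmetry. First replace the
$w$-circle by $\hat V_1$. The pole $w=1/z$ lies inside $\hat V$ and is not
crossed. Then replace $\hat U$ by $\hat V_2$. If $w\in\hat C_1$, the pole
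$z=1/w$ lies inside $\hat C_2$ and is not crossed. If $w\in\hat V$, it is
crossed. Since $H(w)H(1/w)=1$, it contributes
\[
\oint_{\hat V}\frac{(1-w^2)\,w^{y-x+n'-1}}
{\prod_{i=0}^n(1-r_iw)\prod_{i=0}^{n'}(w-r_i)}\,dw .
\]
This is zero, because $y\ge x$ and all the points $r_i^{\pm1}$ lie outside
$\hat V$.

Finally substitute $z=e^{\zeta/\rho}$ and $w=e^{\omega/\rho}$. We have exactly
\[
\frac{z-w}{zw-1}=\frac{[\zeta-\omega]}{[\zeta+\omega]},\qquad
\frac{dz}{z^2-1}=\frac{d\zeta}{[2\zeta]},\qquad
\frac{dz}{z}=\frac{d\zeta}{\rho}.
\]
Hence the $11$, $12$ and $22$ entries of $\Kg$ are those of $K^N_\alpha$
multiplied by $\rho^{-n-n'-2}$, $\rho^{n'-n-1}$ and $\rho^{n+n'}$ respectively.
\end{proof}

\section{Asymptotics of the kernel}\label{sec:asymp}

\begin{lem}\label{lem:bound}
Fix $b>0$ and $X_0\in\R$. There is a constant $C$ such that for all large $N$,
all $\alpha\in\mathbb D_b$, and all points $\mathbf x_i=(n_i,X_i)$ with
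$X_i\ge X_0$,
\begin{equation}\label{eq:bound}
\Big|\Pf\big[K^N_\alpha(\mathbf x_i;\mathbf x_j)\big]_{i,j=1}^m\Big|
\le C^m(2m)^{m/2}\prod_{i=1}^m e^{-2bX_i}.
\end{equation}
The lower threshold for $N$ depends only on $a$ and $b$, and the Pfaffian is
holomorphic in $\alpha$. Suppose that, as $N\to\infty$, the parameter $\alpha$
converges in $\mathbb D_b$ and the $X_i$ converge to distinct limits. Then the
Pfaffian converges to the corresponding Pfaffian of the kernel \eqref{eq:K}.
\end{lem}

\begin{proof}
Expanding $\log H$ in powers of $a$, and using $\mu=2\sum_{l\ge1}a^l$, we get
\[
\phi_n^N(X,\zeta)=e^{h_N(\zeta)-X\zeta}\prod_{i=0}^n
e^{(\alpha_i-\zeta)/(2\rho)}[\zeta-\alpha_i],\qquad
h_N(\zeta)=2N\sum_{l\ge1}\frac{a^l}{l}
\Big(\sinh\frac{l\zeta}{\rho}-\frac{l\zeta}{\rho}\Big).
\]
Since $\rho^3=N\sum_{l\ge1}l^2a^l$, we have $h_N(\zeta)\to\zeta^3/3$ locally
uniformly. For $0<u\le6b$ and $|v|\le\pi\rho$,
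\begin{equation}\label{eq:gauss}
h_N(u)-\Re h_N(u+\I v)
=2N\sum_{l\ge1}\frac{a^l}{l}\sinh\frac{lu}{\rho}\Big(1-\cos\frac{lv}{\rho}\Big)
\ge\frac{4aN}{\pi^2\rho^3}\,uv^2 .
\end{equation}
Here all terms of the sum are nonnegative, and we kept only $l=1$. The ratio
$N/\rho^3$ is constant and $h_N$ is odd. So $e^{h_N}$ on $U$, and $e^{-h_N}$ on
$V$, are bounded by $Ce^{-c(\Im\zeta)^2}$ with $c>0$ independent of $N$. On the
two circles $e^{-h_N}$ is bounded.

Next consider the factors $[\xi]$. They satisfy $[\xi]\to\xi$ locally uniformly,
and $|\Re\xi|\le|[\xi]|\le C|\xi|$ when $|\Re\xi|\le12b$. Suppose that $[\xi]$
occurs in a denominator. If $\xi$ involves a variable on a line, then
$|\Re\xi|\ge b$. Otherwise $b/2\le|\xi|\le3b$; for $\xi=\zeta+\omega$ this holds
because the two circles have different radii. Thus all denominators are bounded
away from $0$, and the numerators grow at most polynomially.

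Lastly, for $X\ge X_0$ we have $|e^{-X\zeta}|=e^{-6bX}$ on $U$ and
$|e^{X\zeta}|\le Ce^{2bX}$ on $V_1$ and $V_2$. The integrands therefore have a
Gaussian majorant that is uniform in $N$ and $\alpha$. It follows that the three
double integrals are holomorphic in $\alpha$ and converge to those in
\eqref{eq:K}. This gives the convergence of the Pfaffian, since the jump of the
kernel at $X=Y$ does not affect the entries $K_{12}(\mathbf x_i;\mathbf x_i)$.
It also follows that the double integrals in the $11$, $12$ and $22$ entries are
bounded by
\[
Ce^{-6bX-6bY},\qquad Ce^{-6bX+2bY},\qquad Ce^{2bX+2bY}.
\]

Multiply the kernel on the left by $\diag(e^{u_nX},e^{-u_nX})$ and on the right
by $\diag(e^{u_{n'}Y},e^{-u_{n'}Y})$, where $u_1=3b$ and $u_2=5b$. These
matrices have determinant $1$, so the Pfaffian is unchanged. Each double
integral is now at most $Ce^{-b(X+Y)}$. So is the indicator term, because
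\[
e^{3bX-5bY}e^{b(Y-X)}\le e^{-b(X+Y)}\qquad\text{for }X\le Y.
\]
Hadamard's inequality for $\det=\Pf^2$ gives \eqref{eq:bound}.
\end{proof}

\subsection{Convergence of the Fredholm Pfaffian}

\begin{prop}\label{prop:limit}
Let $r,s,t,k_1,k_2$ depend on $N$ in such a way that
\[
\rho\,(\log r,\log s,\log t)\to\alpha\in\R^3,\qquad
\frac{k_n-\mu N}{\rho}\to d_n\in\R\quad(n=1,2).
\]
We also allow $k_2=d_2=\infty$. Then $F_N(k_1,k_2)\to\mathcal F_\alpha(d_1,d_2)$.
\end{prop}

\begin{proof}
Choose $b$ with $\alpha\in\mathbb D_b$, and let
$T_N=\{(n,(x-\mu N)/\rho):x\in\Z,\ x\ge k_n\}$. We claim that for large $N$, and
$r_i=e^{\beta_i/\rho}$ with any real $\beta\in\mathbb D_b$,
\begin{equation}\label{eq:series}
F_N(k_1,k_2)=\sum_{m\ge0}\frac{(-1)^m}{m!}\,\rho^{-m}
\sum_{\mathbf x_1,\dots,\mathbf x_m\in T_N}
\Pf\big[K^N_\beta(\mathbf x_i;\mathbf x_j)\big]_{i,j=1}^m .
\end{equation}
For $\beta\in(-b/2,0)^3$ this follows from Proposition~\ref{prop:schur} and
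Lemma~\ref{lem:contours}, as $\det M_n=1$. The left side is a polynomial in
$(r,s,t)$. Indeed, the event involves finitely many weights and allows finitely
many values for each of them. The right side is holomorphic on $\mathbb D_b$,
since the series converges uniformly by \eqref{eq:bound}. The identity theorem
proves the claim.

Now take $\beta=\rho\,(\log r,\log s,\log t)$. The $m$-th term of
\eqref{eq:series} is the integral of a step function with mesh $1/\rho$. By
Lemma~\ref{lem:bound}, this function converges almost everywhere to the $m$-th
integrand in \eqref{eq:F}, and it is dominated as in \eqref{eq:bound}. Since
$\sum_mC^m(2m)^{m/2}/m!<\infty$ for every $C$, dominated convergence finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:HD} and~\ref{thm:LD}]
Put $N'=N+\kappa-1$ and $k=\lfloor\mu N+\rho d\rfloor$. Then
$\rho_{N'}/\rho\to1$ and $(k-\mu N')/\rho_{N'}\to d$, so we may apply
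Proposition~\ref{prop:limit} at size $N'$.

For Theorem~\ref{thm:HD} take $t=1/s$, which gives $\alpha=(\rr,\s,-\s)$. Use
Lemma~\ref{lem:flip}(a) and condition on $W$:
\[
\Pb\big(\G(N+\kappa,N+\kappa)\le k\big)
=\int_0^\infty\rho\,(1-rs)\,(rs)^{\lfloor\rho y\rfloor}\,
F_{N'}\big(k,k+\lfloor\rho y\rfloor\big)\,dy .
\]
We have $\rho(1-rs)\to-(\rr+\s)>0$ and $0\le F_{N'}\le1$, so the integrand is at
most $Ce^{-cy}$. By Proposition~\ref{prop:limit} it converges to
$-(\rr+\s)e^{(\rr+\s)y}\mathcal F_\alpha(d,d+y)$. This proves \eqref{eq:HD}.

For Theorem~\ref{thm:LD} take $s=1/r$ and $t=1$, which gives
$\alpha=(\rr,-\rr,0)$. By Lemma~\ref{lem:flip}(b) the probability equals
$F_{N'}(k,\infty)$, and this converges to $\mathcal F_\alpha(d,\infty)$.
\end{proof}

\section{Matching with the formulas of Occelli and Zeng}\label{sec:match}

The kernels in \cite{OZ} are written with wedge contours, and with the
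$C_2\times C_1$ part of $K_{22}$ expanded into residues. Here we carry out that
rewriting. It involves no limits.

\subsection{Matching of the kernels}
Let $\alpha=(\rr,\s,-\s)$ be real. The low-density kernel is the block $n=n'=1$
with $\s=-\rr$. Put
\[
A(n,\zeta)=\frac{P_n(\zeta)}{\zeta-\rr},\qquad B(n,\zeta)=A(n,-\zeta),\qquad
\mathcal E=e^{\zeta^3/3-\omega^3/3-X\zeta+Y\omega}.
\]
Let $\mathcal Z_c$ be the downward wedge with vertex $c$ and directions
$\pm\pi/3$. Let $\mathcal W_c$ be the upward wedge with vertex $c$ and
directions $\pm2\pi/3$.

\begin{prop}\label{prop:match}
Let $\widetilde K$, $\widetilde K_M$ and $\widetilde{\mathcal K}$ be the
high-density, maximal-current and low-density kernels of \cite[Section 2]{OZ},
with $\widetilde K_M$ read as in Remark~\ref{rmk:misprint}. Then
$K_\alpha=\widetilde K$ if $\s<0$ and $\rr\neq\pm\s$, and
$K_\alpha=\widetilde K_M$ if $\s=0\ne\rr$. If $\s=-\rr$, then
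$K_\alpha(1,\cdot\,;1,\cdot)=\widetilde{\mathcal K}$.
\end{prop}

\begin{proof}
Bend $U$ to the right and $V$ to the left. The exponentials have at least
Gaussian decay in the sectors swept out. In this process $V\cup C_j$ becomes
$\mathcal W_{jb}$. In $K_{22}$ we first decompose
\[
V_2\times V_1=(V_2\times V)\cup(V\times C_1)\cup(C_2\times C_1),
\]
and bend only in the first two pieces, where $\Re(\zeta+\omega)\le-b$
throughout. Then substitute $\omega\to-\omega$ in $K_{11}$ and $\zeta\to-\zeta$
in $K_{22}$. Since $P_n(-\zeta)=-(\zeta+\rr)B(n,\zeta)$, we obtain
\begin{align*}
K_{11}&=-\int_{\mathcal W_{-6b}}\!d\omega\int_{\mathcal Z_{6b}}\!d\zeta\
\mathcal E\,A(n,\zeta)B(n',\omega)\,
\frac{(\zeta+\omega)(\zeta-\rr)(\omega+\rr)}{4\zeta\omega(\zeta-\omega)},\\
K_{12}&=-\int_{\mathcal W_{b}}\!d\omega\int_{\mathcal Z_{6b}}\!d\zeta\
\mathcal E\,\frac{A(n,\zeta)}{A(n',\omega)}\,
\frac{(\zeta+\omega)(\zeta-\rr)}{2\zeta(\omega-\rr)(\zeta-\omega)}
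-\Id_{\{n<n',\,X\le Y\}}e^{-\s(Y-X)},\\
K_{22}&=\Big(\int_{\mathcal W_{-3b}}\!d\omega\int_{\mathcal Z_{-2b}}\!d\zeta
+\oint_{C_1}\!d\omega\int_{\mathcal Z_{3b}}\!d\zeta\Big)
\frac{\mathcal E\,(\zeta+\omega)}
{A(n',\omega)B(n,\zeta)(\zeta-\omega)(\zeta+\rr)(\omega-\rr)}+E_{nn'},
\end{align*}
the last for $X\le Y$. In each phase these are the double integrals of
\cite{OZ}. The term $E_{nn'}$ comes from $C_2\times C_1$. With
$e_X(\zeta)=e^{X\zeta-\zeta^3/3}$, it is
\[
E_{nn'}=\oint_{C_1}\frac{e_Y(\omega)D_n(\omega)}{P_{n'}(\omega)}\,d\omega,\qquad
D_n(\omega)=\oint_{C_2}\frac{e_X(\zeta)}{P_n(\zeta)}\,
\frac{\zeta-\omega}{\zeta+\omega}\,d\zeta .
\]
The function $D_n$ is holomorphic in $|\omega|<2b$, so only the zeros of
$P_{n'}$ contribute.

\smallskip
\emph{High density.} Put $\sigma=\s+\rr$, $\delta=\s-\rr$ and $X'=X-\s^2$. Then
\[
E_{n1}=\frac{e_Y(\s)D_n(\s)-e_Y(\rr)D_n(\rr)}{\delta},\qquad
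E_{n2}=\frac{e_Y(\s)D_n(\s)}{2\s\delta}-\frac{e_Y(\rr)D_n(\rr)}{\sigma\delta}
+\frac{e_Y(-\s)D_n(-\s)}{2\s\sigma},
\]
where
\begin{align*}
D_1(\rr)&=\frac{e_X(\s)-e_X(-\rr)}{\sigma},&
D_2(\rr)&=\frac{e_X(\s)}{2\s\sigma}+\frac{e_X(-\s)}{2\s\delta}
-\frac{e_X(-\rr)}{\sigma\delta},\\
D_1(\s)&=\frac{e_X(\rr)-e_X(-\s)}{\sigma},&
D_2(\s)&=\frac{e_X(\rr)-(1+\sigma X')e_X(-\s)}{\sigma^2},\\
D_1(-\s)&=\frac{\sigma e_X(\rr)+(2\s\delta X'-\sigma)e_X(\s)}{\delta^2},&
D_2(-\s)&=\frac{e_X(\rr)+(\delta X'-1)e_X(\s)}{\delta^2}.
\end{align*}
Since $e_X(-u)e_Y(u)=e^{u(Y-X)}$, each $E_{nn'}$ is a combination of seven
exponentials, with these coefficients:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|cccc}
 &E_{11}&E_{12}&E_{21}&E_{22}\\ \hline
e_X(\s)e_Y(\rr)&-\frac1{\sigma\delta}&-\frac1{\sigma^2\delta}
&-\frac1{2\s\sigma\delta}&-\frac1{2\s\sigma^2\delta}\\
e_X(\rr)e_Y(\s)&\frac1{\sigma\delta}&\frac1{2\s\sigma\delta}
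&\frac1{\sigma^2\delta}&\frac1{2\s\sigma^2\delta}\\ \hline
e_X(-\s)e_Y(\rr)&0&0&-\frac1{2\s\delta^2}&-\frac1{2\s\sigma\delta^2}\\
e_X(\rr)e_Y(-\s)&0&\frac1{2\s\delta^2}&0&\frac1{2\s\sigma\delta^2}\\ \hline
e^{\rr(Y-X)}&\frac1{\sigma\delta}&\frac1{\sigma^2\delta}
&\frac1{\sigma\delta^2}&\frac1{\sigma^2\delta^2}\\
e^{\s(Y-X)}&-\frac1{\sigma\delta}&-\frac1{2\s\sigma\delta}
&-\frac{1+\sigma X'}{\sigma^2\delta}&-\frac{1+\sigma X'}{2\s\sigma^2\delta}\\
e^{\s(X-Y)}&0&\frac{X'}{\sigma\delta}-\frac1{2\s\delta^2}&0
&\frac{\delta X'-1}{2\s\sigma\delta^2}
\end{array}
\]
The three blocks of rows are the functions $\widetilde G$, $\widetilde O$ and
$\widetilde R$ of \cite{OZ}.

\smallskip
\emph{Maximal current.} Here $P_n(\zeta)=\zeta^n(\zeta-\rr)$. For $j\le3$ put
\[
m_j(u)=\oint_{C_2}\frac{e_X(\zeta)\,d\zeta}{\zeta^j(\zeta-u)}
=u^{-j}\Big(e_X(u)-\sum_{l<j}\frac{(Xu)^l}{l!}\Big).
\]
Then $D_n(\rr)=m_n(-\rr)$, $D_n(0)=m_n(\rr)$ and $D_n'(0)=-2m_{n+1}(\rr)$. Hence
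\begin{align*}
\rr E_{n1}&=e_Y(\rr)m_n(-\rr)-m_n(\rr),\\
\rr^2E_{n2}&=e_Y(\rr)m_n(-\rr)-(1+\rr Y)m_n(\rr)+2\rr\,m_{n+1}(\rr).
\end{align*}
Written out, these are the four functions $\widetilde R^M_{nn'}$ of \cite{OZ}:
\begin{align*}
\rr^2E_{11}&=-e^{\rr(Y-X)}+e_Y(\rr)-e_X(\rr)+1,\\
\rr^3E_{12}&=-e^{\rr(Y-X)}+e_Y(\rr)+(1-\rr Y)e_X(\rr)-1+\rr(Y-2X),\\
\rr^3E_{21}&=e^{\rr(Y-X)}+(\rr X-1)e_Y(\rr)-e_X(\rr)+1+\rr X,\\
\rr^4E_{22}&=e^{\rr(Y-X)}+(\rr X-1)e_Y(\rr)+(1-\rr Y)e_X(\rr)-1
+\rr(1+\rr X)(Y-X).
\end{align*}

\smallskip
\emph{Low density.} Here $P_1(\zeta)=\zeta^2-\rr^2$ and
$D_1(\pm\rr)=(X-\rr^2)e_X(\mp\rr)$. So
\[
E_{11}=\frac{X-\rr^2}{2\rr}\big(e^{\rr(Y-X)}-e^{\rr(X-Y)}\big),
\]
which is the function $\widetilde{\mathsf F}$ of \cite{OZ}. At $\rr=0$ both are
understood by continuity.

\smallskip
This proves the claim for $X\le Y$. For $X>Y$, the terms $\widetilde R$,
$\widetilde R^M$ and $\widetilde{\mathsf F}$ are extended in \cite{OZ} by
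skew-symmetry. The other terms of their $22$ entries are already skew-symmetric.
For $\widetilde G$ and $\widetilde O$ this is visible in the table. The two
double integrals add up to the integral of the skew-symmetric integrand in
\eqref{eq:K} over $(V\times V)\cup(C_1\times V)\cup(V\times C_1)$, which is a
symmetric cycle. Hence the kernels agree for $X>Y$ too.
\end{proof}

\begin{rmk}\label{rmk:misprint}
In the second double integral of $\widetilde h^M_{22}$ in \cite{OZ}, the
$\omega$-contour is printed as an unbounded wedge. This would count $V\times V$
twice. We read it as a closed loop around $\rr$ and $0$, as required by the
relation $\widetilde K_M=\lim_{\s\to0}\widetilde K$ stated there.
\end{rmk}

\subsection{Matching at the phase boundaries}
Let $\Phi_{\rr,\s}(d)$ and $\Phi^{\mathrm{LD}}_{\rr}(d)$ denote the right sides
of \eqref{eq:HD} and \eqref{eq:LD}. We recover the two limits established in
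\cite[Section 9]{OZ}.

\begin{cor}\label{cor:boundary}
For $\s<0$ and $d\in\R$,
\[
\lim_{\rr\uparrow-\s}\Phi_{\rr,\s}(d)=\lim_{\rr\to\s}\Phi_{\rr,\s}(d)
=\Phi^{\mathrm{LD}}_{\s}(d).
\]
\end{cor}

\begin{proof}
The kernel $K_\alpha$ is continuous in $\alpha$, and its Pfaffians inherit the
bound \eqref{eq:bound} almost everywhere. So $\mathcal F_\alpha(d,d_2)$ is
jointly continuous in $\alpha\in\R^3$ and $d_2\in(-\infty,\infty]$. It lies in
$[0,1]$ by Proposition~\ref{prop:limit}. We may therefore pass to the limit in
\[
\Phi_{\rr,\s}(d)=\int_0^\infty e^{-u}\,
\mathcal F_{(\rr,\s,-\s)}\Big(d,\,d+\frac{u}{|\rr+\s|}\Big)\,du .
\]
As $\rr\uparrow-\s$ we get $\mathcal F_{(-\s,\s,-\s)}(d,\infty)$. This depends
only on $P_1(\zeta)=\zeta^2-\s^2$, so it equals $\Phi^{\mathrm{LD}}_{\s}(d)$. As
$\rr\to\s$ we get $\Phi_{\s,\s}(d)$. Since $\mathcal I_{s,s}$ is a random walk
with $\Geom(a/s)$ steps, Theorems~\ref{thm:HD} and~\ref{thm:LD} then describe
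the same model, and $\Phi_{\s,\s}=\Phi^{\mathrm{LD}}_{\s}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCS} J.~Baik, G.~Barraquand, I.~Corwin and T.~Suidan,
\emph{Pfaffian Schur processes and last passage percolation in a half-quadrant},
Ann. Probab. \textbf{46} (2018), 3015--3089.

\bibitem{BaikRains} J.~Baik and E.~M.~Rains,
\emph{The asymptotics of monotone subsequences of involutions},
Duke Math. J. \textbf{109} (2001), 205--281.

\bibitem{BC} G.~Barraquand and I.~Corwin,
\emph{Stationary measures for the log-gamma polymer and KPZ equation in
half-space}, Ann. Probab. \textbf{51} (2023), 1830--1869.

\bibitem{BBNV} D.~Betea, J.~Bouttier, P.~Nejjar and M.~Vuleti\'c,
\emph{The free boundary Schur process and applications I},
Ann. Henri Poincar\'e \textbf{19} (2018), 3663--3742. Numbering as in
arXiv:1704.05809.

\bibitem{BFO} D.~Betea, P.~L.~Ferrari and A.~Occelli,
\emph{Stationary half-space last passage percolation},
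Comm. Math. Phys. \textbf{377} (2020), 421--467.

\bibitem{BorodinRains} A.~Borodin and E.~M.~Rains,
\emph{Eynard--Mehta theorem, Schur process, and their Pfaffian analogs},
J. Stat. Phys. \textbf{121} (2005), 291--317.

\bibitem{DSY} S.~Das, E.~Sorensen and Z.~Yang,
\emph{Invariant measures for half-space geometric LPP: classification and the
one force--one solution principle}, arXiv:2605.22787.

\bibitem{DY} E.~Dimitrov and Z.~Yang,
\emph{Half-space Airy line ensembles}, arXiv:2505.01798.

\bibitem{EFL} E.~Emrah, P.~L.~Ferrari and M.~Liu,
\emph{Critical fluctuations of last passage percolation with thick boundaries},
arXiv:2508.12734.

\bibitem{Johansson} K.~Johansson,
\emph{Discrete polynuclear growth and determinantal processes},
Comm. Math. Phys. \textbf{242} (2003), 277--329.

\bibitem{OZ} A.~Occelli and J.~Zeng,
\emph{Stationary half-space geometric last passage percolation without random
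shift}, arXiv:2610.30739.

\bibitem{Zeng} J.~Zeng,
\emph{Stationary half-space geometric last passage percolation},
arXiv:2507.11887.

\bibitem{ZengZhang} J.~Zeng and X.~Zhang,
\emph{Stationary log-gamma polymer in half-space}, arXiv:2602.19500.

\end{thebibliography}

\end{document}
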